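\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Cantor sets on the parabola without decoupling]{Restriction estimates for Cantor sets on the parabola without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B10 (primary) 28A80 (secondary)}
\keywords{Fourier restriction, random Cantor measure, Salem set, empirical method}

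\begin{abstract}
Ryou proved that for each $0<\alpha<1$ the parabola contains a Salem set of dimension $\alpha$ carrying a measure whose Fourier extension operator is bounded from $L^2$ to $L^p$ for all $p>6/\alpha$. We give a short proof which uses neither $\Lambda(p)$-sets nor decoupling. The measure is the natural one on a random dyadic Cantor set. A sampling argument compares it with a finite stage of its construction, and the Stein--Tomas theorem is applied to that stage.
\end{abstract}
\maketitle

\section{Introduction}
Write $e(t)=e^{2\pi i t}$. For $g\in L^1(\bR^d)$, a finite Borel measure $\nu$ on $\bR^d$ and $f\in L^1(\nu)$, put
\[
\widehat g(x)=\int g(\xi)e(-x\cdot\xi)\,d\xi,\qquad
\widehat{fd\nu}(\xi)=\int f(x)e(-x\cdot\xi)\,d\nu(x).
\]
The $L^2$ restriction problem for $\nu$ asks for which exponents $p$ one has
\begin{equation}\label{ext}
\big\|\widehat{fd\nu}\big\|_{L^p(\bR^d)}\le C_p\norm{f}_{L^2(\nu)}\qquad\forall f\in L^2(\nu).
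\end{equation}
Let $\gamma(t)=(t,t^2)$ and $\bP^1=\gamma([0,1])$. For arc length on $\bP^1$ the answer is $p\ge6$. We shall use this classical fact in its dual form.

\begin{thm}[Stein--Tomas; see {\cite[Chapter 8]{StSh11}}]\label{ST}
There is an absolute constant $C$ such that, for all $g\in L^1(\bR^2)\cap L^{6/5}(\bR^2)$,
\[
\int_0^1|\widehat g(\gamma(t))|^2\,dt\le C\norm{g}_{L^{6/5}(\bR^2)}^2 .
\]
\end{thm}

Mockenhaupt \cite{Mo00}, Mitsis \cite{Mi02}, and Bak and Seeger \cite{BS11} extended the Stein--Tomas argument to fractal measures. If $\nu(B(x,r))\le Cr^a$ and $|\widehat\nu(\xi)|\le C|\xi|^{-b/2}$ with $0<a,b<d$, then \eqref{ext} holds for $p\ge 2+4(d-a)/b$. Particular measures can do better, although a support of Hausdorff dimension $\alpha$ forces $p\ge 2d/\alpha$ \cite{HL13}. Chen and Seeger \cite{CS17} and Shmerkin and Suomala \cite{ShSu18} attained this exponent for certain values of $\alpha$. {\L}aba and Wang \cite{LW18} obtained the range $p>2d/\alpha$ for every $0<\alpha<d$, using Bourgain's $\Lambda(p)$-sets \cite{Bo89} and decoupling.

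Below, $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. The constant may depend on $\alpha$ and on any parameter shown as a subscript. In statements that hold almost surely (a.s.), it may also depend on the realization. Lebesgue measure is denoted by $|\cdot|$.

The subject of this paper is Ryou's counterpart of the {\L}aba--Wang theorem on the parabola.

\begin{thm}[Ryou {\cite[Theorem 1.2]{Ry23}}]\label{main}
For each $0<\alpha<1$ there is a Borel probability measure $\nu$ on $\bP^1$ with the following properties.
\begin{itemize}
\item[(1)] Its support has Hausdorff dimension $\alpha$.
\item[(2)] $\nu(B(x,r))\lesssim_\epsilon r^{\alpha-\epsilon}$ for all $x\in\bR^2$, $r>0$ and $0<\epsilon<\alpha$.
\item[(3)] $|\widehat\nu(\xi)|\lesssim_\epsilon(1+|\xi|)^{-\alpha/2+\epsilon}$ for all $\xi\in\bR^2$ and $\epsilon>0$.
\item[(4)] $\|\widehat{fd\nu}\|_{L^p(\bR^2)}\lesssim_p\norm{f}_{L^2(\nu)}$ for all $p>6/\alpha$ and $f\in L^2(\nu)$. Equivalently, $\|\widehat g\|_{L^2(\nu)}\lesssim_q\norm{g}_{L^q(\bR^2)}$ for all $1\le q<6/(6-\alpha)$ and $g\in L^q(\bR^2)$.
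\end{itemize}
\end{thm}

The proof in \cite{Ry23}, which is the only one we know of, builds the Cantor set from $\Lambda(p)$-sets. It then establishes a decoupling inequality for that set by adapting the iteration in \cite{CDGJLM22}, deduces a local estimate by mixed norm interpolation, and applies Tao's epsilon removal argument \cite{Tao99}. We need none of these steps. Apart from Theorem \ref{ST}, our tools are Hoeffding's inequality and van der Corput's first derivative test. We also obtain (2) with $\epsilon=0$, and (3) with only a logarithmic loss.

The next result, taken with $d=q=2$, shows that no $p<6/\alpha$ is possible in (4). We make no claim about $p=6/\alpha$.

\begin{thm}[cf.\ {\cite[Theorem 1.3]{Ry23}}]\label{sharp}
Let $\nu$ be a Borel probability measure carried by a subset of $\bP^{d-1}=\{(x,|x|^2):x\in[0,1]^{d-1}\}$ of Hausdorff dimension $\alpha>0$. If $f\mapsto\widehat{fd\nu}$ is bounded from $L^q(\nu)$ to $L^p(\bR^d)$, then $p\ge q'(d+1)/\alpha$, where $1/q+1/q'=1$.
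\end{thm}

\subsection{Outline of the paper}
Our measure $\nu$ is the limit of random measures $\nu_j$ on $\bP^1$, where $\nu_j$ has density $O(2^{(1-\alpha)j})$. We show that a.s., for all bounded measurable $U\subset\bR^2$ and all $j\ge1$,
\begin{equation}\label{key}
\int|\widehat{\one_U}|^2\,d\nu\lesssim 2^{(1-\alpha)j}|U|^{5/3}+j^32^{-\alpha j}|U|^2 .
\end{equation}
The first term is what Theorem \ref{ST} gives for $\nu_j$. The second is the cost of replacing $\nu$ by $\nu_j$. Taking $2^j\approx|U|^{1/3}$ bounds both by $|U|^{2-\alpha/3}$ up to logarithms, and this corresponds to $p=6/\alpha$.

Section \ref{secCan} describes the measure, which is the lift to $\bP^1$ of an example of Shmerkin and Suomala \cite[Section 2, example (ii)]{ShSu17}.

In Section \ref{secLR} we prove \eqref{key} when $U$ lies in a square of side $2^{4j}$. The comparison of $\nu$ with $\nu_j$ is a one-sided version of the restricted isometry property of randomly sampled Fourier matrices \cite{CT06,RV08}, and the ideas in its proof are borrowed. Approximation by a random average of characters is Maurey's empirical method \cite{Pi81}. Elementary level set arguments for restricted isometry go back to Bourgain \cite{Bo14} and Haviv and Regev \cite{HR17}. The closest statement we know is Lemma 2.1 of Burstein, Iosevich and Krause \cite{BIK26}, who compare level sets in the same way for finite systems, using a greedy approximation, in order to reprove the $\Lambda(p)$ theorem. Our use of sampling together with Jensen's inequality, which avoids nets, follows the margin bounds of learning theory \cite{SFBL98,LSM01}. In a discrete setting, Demeter, Jung and Ryou \cite{DJR24} have combined $L^2$ restriction estimates with random selection. What we add is the observation that one such comparison, between a Cantor measure and a single stage of its construction, reduces (4) to Theorem \ref{ST}.

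Section \ref{secFD} proves (3). The method is that of \cite{Kauf76,ShSu17,Ry23}, arranged so that one variance bound covers all frequencies. In Section \ref{secGR} we use the decay to discard distant pairs of points, in the spirit of Tomas \cite{To75} and of \cite[Section 6]{Ry23}. This gives \eqref{key} and Theorem \ref{main}. Section \ref{secSharp}, which is independent of the rest, contains the Knapp argument for Theorem \ref{sharp}.

\section{The construction of a Cantor set}\label{secCan}
Fix $0<\alpha<1$ and let $N_j=2^{\lfloor\alpha j\rfloor}$ for $j\ge0$. Then
\[
2^{\alpha j-1}\le N_j\le2^{\alpha j},\qquad N_{j+1}/N_j\in\{1,2\}.
\]
Give the closed dyadic intervals $I\subseteq[0,1]$ independent uniform signs $\varepsilon_I=\pm1$, and denote the two halves of $I$ by $I^+$ and $I^-$. Start with $\cI_0=\{[0,1]\}$, and form $\cI_{j+1}$ from $\cI_j$ as follows.
\begin{itemize}
\item If $N_{j+1}=2N_j$, keep both halves of each $I\in\cI_j$.
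\item If $N_{j+1}=N_j$, keep only the half of each $I\in\cI_j$ indicated by $\varepsilon_I$.
\end{itemize}
Thus $\cI_j$ consists of $N_j$ intervals of length $2^{-j}$, and it is independent of the signs of all intervals of length at most $2^{-j}$. Let $E_j$ be the union of the intervals in $\cI_j$, and define the probability measure
\[
d\mu_j=2^jN_j^{-1}\one_{E_j}\,dt .
\]

If $l\ge j$, then $\mu_l(I)=N_j^{-1}$ for every $I\in\cI_j$, so the distribution functions of $\mu_l$ and $\mu_j$ differ by at most $N_j^{-1}$. These functions therefore converge uniformly. The limit defines a probability measure $\mu$ without atoms, whose support is $\bigcap_jE_j$ and which satisfies
\begin{equation}\label{mass}
\mu(I)=\mu_j(I)=N_j^{-1}\qquad\forall I\in\cI_j.
\end{equation}
Let $\nu$ and $\nu_j$ be the images of $\mu$ and $\mu_j$ under $\gamma$.

\begin{lem}\label{dim}
For every choice of signs, $\mu(J)\lesssim|J|^\alpha$ for all intervals $J$, and $\nu(B(x,r))\lesssim r^\alpha$ for all $x\in\bR^2$ and $r>0$. The support of $\nu$ has Hausdorff dimension $\alpha$.
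\end{lem}
\begin{proof}
A subinterval of $[0,1]$ of length at most $2^{-j}$ is covered by two dyadic intervals of length $2^{-j}$, so its $\mu$-measure is at most $2/N_j\le4\cdot2^{-\alpha j}$. This proves the first bound. By the mass distribution principle, $\bigcap_jE_j$ has dimension at least $\alpha$. The covers $\cI_j$ show that it has dimension at most $\alpha$. The statements about $\nu$ follow because $\gamma$ is bi-Lipschitz on $[0,1]$.
\end{proof}

The next lemma says that $\mu$ is unlikely to give a fixed set much more mass than $\mu_j$ does.

\begin{lem}\label{mgf}
For every $j\ge0$ and every deterministic Borel set $A\subseteq[0,1]$,
\[
\bE\exp\big(N_j(\mu(A)-2\mu_j(A))\big)\le1 .
\]
\end{lem}
\begin{proof}
Condition on $\cI_j$. For $I\in\cI_j$, the measure $\mu|_I$ depends only on the signs of the dyadic intervals contained in $I$. Hence the variables $X_I=N_j\mu(A\cap I)$ are independent, and they lie in $[0,1]$ by \eqref{mass}. By symmetry, dyadic subintervals of $I$ of equal length have equal expected mass. So the expectation of $\mu|_I$ is $\mu_j|_I$, and $\bE X_I=N_j\mu_j(A\cap I)$. Since $e^x\le1+2x$ on $[0,1]$,
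\[
\bE e^{N_j\mu(A)}=\prod_{I\in\cI_j}\bE e^{X_I}\le\prod_{I\in\cI_j}(1+2\,\bE X_I)\le e^{2N_j\mu_j(A)} .
\]
Divide by the right side and average over $\cI_j$.
\end{proof}

We also record Hoeffding's inequality \cite{Ho63}, in the form obtained by treating real and imaginary parts separately. If $X_1,\dots,X_n$ are independent complex random variables with $|X_i|\le c_i$, then for $u>0$,
\begin{equation}\label{hoeff}
\Pr\Big(\Big|\sum_i(X_i-\bE X_i)\Big|\ge u\Big)\le4\exp\Big(-\frac{u^2}{4\sum_ic_i^2}\Big).
\end{equation}

\section{Local restriction estimate}\label{secLR}
Let $Q_j=[0,2^{4j}]^2$.

\begin{prop}\label{local}
Almost surely, for every $j\ge1$ and every measurable set $V$ contained in a translate of $Q_j$,
\[
\int|\widehat{\one_V}|^2\,d\nu\lesssim2^{(1-\alpha)j}|V|^{5/3}+j^32^{-\alpha j}|V|^2 .
\]
\end{prop}

We deduce this from a comparison of level sets.

\begin{lem}\label{compare}
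Almost surely there is a constant $C$ with the following property. Let $1\le m\le j$ be integers, let $s=2^{-m}$, and let $V\subseteq Q_j$ be measurable with $|V|\ge1$. Then the function $G(t)=|V|^{-1}\widehat{\one_V}(\gamma(t))$ satisfies
\[
\mu\{|G|>3s\}\le2\mu_j\{|G|>s\}+Cj^22^{-\alpha j}s^{-2}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{local}]
If $|V|<1$, the left side is at most $|V|^2\le|V|^{5/3}$. So let $|V|\ge1$. Translating $V$ does not change $|\widehat{\one_V}|$, so we may assume that $V\subseteq Q_j$. The function $G$ in Lemma \ref{compare} satisfies $|G|\le1$. Splitting its range dyadically and applying the lemma gives
\begin{align*}
\int|G|^2\,d\mu
&\lesssim4^{-j}+\sum_{m=1}^j4^{-m}\mu\{|G|>3\cdot2^{-m}\}\\
&\lesssim\sum_{m=1}^j4^{-m}\mu_j\{|G|>2^{-m}\}+j^32^{-\alpha j}
\lesssim\int|G|^2\,d\mu_j+j^32^{-\alpha j}.
\end{align*}
The density of $\mu_j$ is at most $2\cdot2^{(1-\alpha)j}$, so Theorem \ref{ST} with $g=\one_V$ yields
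\[
|V|^2\int|G|^2\,d\mu_j\lesssim2^{(1-\alpha)j}|V|^{5/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
We first choose the event, without reference to $V$. Given $j$ and $m$, let $k=k(j,m)=4js^{-2}$, which is an integer. For $\by=(y_1,\dots,y_k)\in Q_j^k$, define
\[
H_\by(t)=\frac1k\sum_{i=1}^ke(-y_i\cdot\gamma(t)),\qquad
A_\by=\{t\in[0,1]:|H_\by(t)|>2s\},
\]
and
\[
\Phi_{j,m}(\by)=N_j\big(\mu(A_\by)-2\mu_j(A_\by)\big).
\]
The set $\{(t,\by):t\in A_\by\}$ is relatively open, so $\Phi_{j,m}$ is jointly measurable in $\by$ and the signs. Put
\[
Z=\sum_{j=1}^\infty\sum_{m=1}^j2^{-9jk}\int_{Q_j^k}e^{\Phi_{j,m}(\by)}\,d\by .
\]
Since $|Q_j^k|=2^{8jk}$, Lemma \ref{mgf} and Tonelli's theorem give $\bE Z\le\sum_{j}\sum_{m\le j}2^{-jk}<\infty$. Hence $Z<\infty$ a.s. Fix such a realization.

Now let $j$, $m$ and $V$ be as in the statement. By Jensen's inequality and $|V|\ge1$,
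\begin{equation}\label{jensen}
\frac1{|V|^k}\int_{V^k}\Phi_{j,m}\,d\by
\le\log\Big(\frac1{|V|^k}\int_{V^k}e^{\Phi_{j,m}}\,d\by\Big)
\le\log(2^{9jk}Z)\le C_0jk,
\end{equation}
where $C_0=9+\log(1+Z)$. Let $w(t)$ be the probability that $t\in A_\by$ when $y_1,\dots,y_k$ are drawn independently and uniformly from $V$. By Fubini's theorem, \eqref{jensen} says that
\begin{equation}\label{w}
\int w\,d\mu\le2\int w\,d\mu_j+\frac{C_0jk}{N_j}.
\end{equation}

For fixed $t$, the quantity $H_\by(t)$ is an average of $k$ independent variables of modulus one, each with mean $G(t)$. By \eqref{hoeff}, the probability that $|H_\by(t)-G(t)|\ge s$ is at most $4e^{-ks^2/4}=4e^{-j}$. Thus $w(t)\ge1-4e^{-j}$ if $|G(t)|>3s$, and $w(t)\le4e^{-j}$ if $|G(t)|\le s$. In other words,
\[
\one_{\{|G|>3s\}}-4e^{-j}\le w\le\one_{\{|G|>s\}}+4e^{-j}.
\]
Inserting this in \eqref{w}, we get
\[
\mu\{|G|>3s\}\le2\mu_j\{|G|>s\}+12e^{-j}+8C_0j^22^{-\alpha j}s^{-2}.
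\]
The lemma follows because $e^{-j}\le2^{-\alpha j}$.
\end{proof}

\section{Fourier decay}\label{secFD}

\begin{prop}\label{decay}
Almost surely,
\[
|\widehat\nu(\xi)|\lesssim(1+|\xi|)^{-\alpha/2}\log^2(2+|\xi|)\qquad\forall\xi\in\bR^2 .
\]
\end{prop}

The first derivative test \cite[Chapter 8, Proposition 2.2]{StSh11} states that if $\theta$ is smooth and real valued, with $\theta'$ monotone and $|\theta'|\ge\lambda>0$ on an interval $J$, then $|\int_Je(-\theta(t))\,dt|\lesssim\lambda^{-1}$. For the parabola it gives the following.

\begin{lem}\label{vdc}
For each $\xi\ne0$ there is $t_0\in[0,1]$ such that, for all intervals $J\subseteq[0,1]$,
\[
\Big|\int_Je(-\xi\cdot\gamma(t))\,dt\Big|\lesssim\min\Big\{|J|,\ \frac1{|\xi|^{1/2}},\ \frac1{|\xi|\dist(t_0,J)}\Big\}.
\]
\end{lem}
\begin{proof}
The phase has derivative $\theta'(t)=\xi_1+2\xi_2t$. We can choose $t_0$ so that $|\theta'(t)|\gtrsim|\xi||t-t_0|$ on $[0,1]$. Indeed, any $t_0$ will do if $|\xi_1|\ge4|\xi_2|$, and otherwise we take the point of $[0,1]$ nearest to $-\xi_1/(2\xi_2)$. The first derivative test now gives the third bound. For the second, remove from $J$ the points within $|\xi|^{-1/2}$ of $t_0$, and apply the third bound to the at most two intervals that remain. The first bound is trivial.
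\end{proof}

\begin{lem}\label{increment}
There is a deterministic $c>0$ such that, for all $\xi\ne0$, $j\ge0$ and $u>0$,
\[
\Pr\big(|\widehat\nu_{j+1}(\xi)-\widehat\nu_j(\xi)|\ge u|\xi|^{-\alpha/2}\big)\le4\exp\big(-cu^2/(j+1)\big).
\]
\end{lem}
\begin{proof}
If $N_{j+1}=2N_j$, then $\nu_{j+1}=\nu_j$. So suppose that $N_{j+1}=N_j$, and condition on $\cI_j$. With $\delta=2^{-j}$, we have
\[
\widehat\nu_{j+1}(\xi)-\widehat\nu_j(\xi)=\sum_{I\in\cI_j}\varepsilon_Ia_I,\qquad
a_I=\frac1{\delta N_j}\Big(\int_{I^+}-\int_{I^-}\Big)e(-\xi\cdot\gamma(t))\,dt .
\]
By \eqref{hoeff}, it suffices to show that $\sum_I|a_I|^2\lesssim(j+1)|\xi|^{-\alpha}$.

Take $t_0$ from Lemma \ref{vdc}, and let $d_I=\delta+\dist(t_0,I)$. We claim that
\begin{equation}\label{halves}
\Big|\int_{I^\pm}e(-\xi\cdot\gamma(t))\,dt\Big|^2\lesssim\delta^{2-\alpha}(|\xi|d_I)^{-\alpha}.
\end{equation}
If $\dist(t_0,I)\ge\delta$, this is the product of the first and third bounds of Lemma \ref{vdc}, raised to the powers $2-\alpha$ and $\alpha$. Otherwise $d_I\approx\delta$, and it is the product of the first and second bounds, raised to the powers $2-2\alpha$ and $2\alpha$. Since $N_j\approx\delta^{-\alpha}$, \eqref{halves} gives
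\[
|a_I|^2\lesssim|\xi|^{-\alpha}(\delta/d_I)^\alpha .
\]
List $\cI_j$ as $I_1,\dots,I_{N_j}$ in order of increasing $d_I$. The first $l$ intervals lie in $[t_0-d_{I_l},t_0+d_{I_l}]$, so \eqref{mass} and Lemma \ref{dim} show that $l\delta^\alpha\le l/N_j\lesssim d_{I_l}^\alpha$. Therefore
\[
\sum_{I\in\cI_j}|a_I|^2\lesssim|\xi|^{-\alpha}\sum_{l=1}^{N_j}\frac1l\lesssim(j+1)|\xi|^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
For $n\ge1$, the set $\Gamma_n=\{\xi\in2^{-n}\bZ^2:2^{n-1}\le|\xi|\le2^{n+2}\}$ has $O(2^{4n})$ points. Apply Lemma \ref{increment} with $u=Kn$, where $K$ is a large constant. For each $\xi\in\Gamma_n$ and $0\le j<2n$, the inequality
\begin{equation}\label{good}
|\widehat\nu_{j+1}(\xi)-\widehat\nu_j(\xi)|\le Kn|\xi|^{-\alpha/2}
\end{equation}
then fails with probability at most $4\cdot2^{-5n}$. By the Borel--Cantelli lemma, a.s.\ \eqref{good} holds for all large $n$ and all such $\xi$ and $j$.

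Lemma \ref{vdc} gives $|\widehat\nu_0(\xi)|\lesssim|\xi|^{-1/2}$. By \eqref{mass}, we also have $|\widehat\nu(\xi)-\widehat\nu_{2n}(\xi)|\lesssim|\xi|2^{-2n}$. Summing \eqref{good} over $j$, we conclude that
\[
|\widehat\nu(\xi)|\lesssim n^22^{-\alpha n/2}\qquad\text{for all large $n$ and all }\xi\in\Gamma_n.
\]
The function $\widehat\nu$ is Lipschitz, and each $\xi$ with $2^n\le|\xi|\le2^{n+1}$ is within $2^{-n}$ of $\Gamma_n$. So the same bound holds for these $\xi$. On the remaining bounded set we use $|\widehat\nu|\le1$.
\end{proof}

\section{Global restriction estimate}\label{secGR}
Fix a realization for which the conclusions of Propositions \ref{local} and \ref{decay} both hold.

\begin{lem}\label{global}
For every $r>6/\alpha$ and every bounded measurable set $U\subset\bR^2$,
\[
\big\|\widehat{\one_U}\big\|_{L^2(\nu)}\lesssim_r|U|^{1-1/r}.
\]
\end{lem}
\begin{proof}
We first prove \eqref{key}. Tile $\bR^2$ by a grid of squares $Q$ of side $2^{4j}$, and write $U_Q=U\cap Q$. Then
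\[
\int|\widehat{\one_U}|^2\,d\nu=\sum_{Q,Q'}T_{Q,Q'},\qquad
T_{Q,Q'}=\int\widehat{\one_{U_Q}}\,\overline{\widehat{\one_{U_{Q'}}}}\,d\nu
=\int_{U_Q}\int_{U_{Q'}}\widehat\nu(\xi-\eta)\,d\eta\,d\xi .
\]
If $Q$ and $Q'$ do not touch, then $|\xi-\eta|\ge2^{4j}$ in the last integral, and Proposition \ref{decay} gives $|\widehat\nu(\xi-\eta)|\lesssim|\xi-\eta|^{-\alpha/4}\le2^{-\alpha j}$. These pairs contribute $O(2^{-\alpha j}|U|^2)$ in total.

For the other pairs we use $2|T_{Q,Q'}|\le T_{Q,Q}+T_{Q',Q'}$. Each square touches nine squares, counting itself. By Proposition \ref{local}, these pairs contribute at most
\[
9\sum_QT_{Q,Q}\lesssim\sum_Q\big(2^{(1-\alpha)j}|U_Q|^{5/3}+j^32^{-\alpha j}|U_Q|^2\big)
\le2^{(1-\alpha)j}|U|^{5/3}+j^32^{-\alpha j}|U|^2 .
\]
This proves \eqref{key}.

If $|U|\ge1$, choose $j\ge1$ with $8^{j-1}\le|U|<8^j$. Then \eqref{key} becomes
\[
\big\|\widehat{\one_U}\big\|_{L^2(\nu)}^2\lesssim|U|^{2-\alpha/3}\log^3(2+|U|)\lesssim_r|U|^{2-2/r}.
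\]
If $|U|<1$, the lemma follows from $|\widehat{\one_U}|\le|U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{dim} gives (1). It also gives (2), since $\min\{1,r^\alpha\}\le r^{\alpha-\epsilon}$. Proposition \ref{decay} gives (3).

For (4), let $\norm{f}_{L^2(\nu)}=1$ and $F=\widehat{fd\nu}$. Then $|F|\le1$, which settles the case $p=\infty$. For finite $p>6/\alpha$, choose $r$ with $6/\alpha<r<p$. Let $\lambda>0$ and $\omega\in\{\pm1,\pm i\}$, and let $U$ be a bounded measurable subset of $\{\operatorname{Re}(\omega F)>\lambda\}$. By Fubini's theorem, the Cauchy--Schwarz inequality and Lemma \ref{global},
\[
\lambda|U|\le\Big|\int_UF\,d\xi\Big|=\Big|\int f\,\widehat{\one_U}\,d\nu\Big|\lesssim_r|U|^{1-1/r}.
\]
Hence $|U|\lesssim_r\lambda^{-r}$, and so $|\{\operatorname{Re}(\omega F)>\lambda\}|\lesssim_r\lambda^{-r}$. The four sets of this form cover $\{|F|>2\lambda\}$. Therefore
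\[
\int_{\bR^2}|F|^p\,d\xi=p\int_0^1\lambda^{p-1}|\{|F|>\lambda\}|\,d\lambda\lesssim_{p,r}\int_0^1\lambda^{p-r-1}\,d\lambda=\frac1{p-r}.
\]
This is the first form of (4). The second follows by duality, because $6/(6-\alpha)$ is the exponent conjugate to $6/\alpha$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secSharp}
\begin{proof}
We may assume that $p<\infty$. For $a\in[0,1]^{d-1}$ and $0<r<1$, let $S$ be the part of $\bP^{d-1}$ lying above $\{|x-a|\le r\}$. Writing $\xi=(\xi',\xi_d)$, we have
\[
(x,|x|^2)\cdot\xi=(a,|a|^2)\cdot\xi+(x-a)\cdot(\xi'+2\xi_da)+|x-a|^2\xi_d .
\]
So $|\widehat{\one_Sd\nu}(\xi)|\ge\nu(S)/2$ whenever $|\xi'+2\xi_da|\le1/(100r)$ and $|\xi_d|\le1/(100r^2)$. These $\xi$ form a set of measure comparable to $r^{-(d+1)}$. The assumed bound, applied to $f=\one_S$, gives
\[
\nu(S)^{1/q'}\le Cr^{(d+1)/p}\qquad\text{whenever }\nu(S)>0,
\]
with $C$ independent of $a$ and $r$. If $q=1$, this is impossible for small $r$. If $q>1$, the mass distribution principle shows that every set carrying $\nu$ has dimension at least $q'(d+1)/p$. Thus $\alpha\ge q'(d+1)/p$.
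\end{proof}

\end{document}
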